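\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dcl}{dcl}
\newcommand\oo{^\circ}
\newcommand\MM{\mathfrak M}

\title{Torality without the Even Type Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the torality theorem of Burdges and Cherlin: in a
connected group of finite Morley rank, a $\pi$-element whose centralizer has no
unipotent $\pi$-torsion lies in a $\pi$-torus. Beyond textbook material we use
only Wagner's theorem on fields of positive characteristic. In particular, the
classification of the simple groups of even type is not needed.
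\end{abstract}

\section*{Introduction}

In a group of finite Morley rank every definable set has a dimension, much as in
an algebraic group, and Cherlin and Zilber conjectured that the infinite simple
groups of this kind are algebraic. Short of that conjecture, one may ask which
properties of algebraic groups follow from dimension alone. One of the most
useful is that semisimple elements of finite order lie in tori.

Here a \emph{torus} is a divisible abelian torsion subgroup, usually not
definable. For a set of primes $\pi$, a \emph{$\pi$-torus} is a torus which is a
$\pi$-group. A \emph{$p$-unipotent} group is a definable connected nilpotent
$p$-group of bounded exponent. A group has \emph{$\pi^\perp$ type} if its
$p$-unipotent subgroups are trivial for all $p\in\pi$. Our subject is the main
theorem of \cite{BC}.

\begin{thmthree}[Burdges--Cherlin]
Suppose that $G$ is a connected group of finite Morley rank, $\pi$ is a set of
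primes, and $a\in G$ is a $\pi$-element for which $C\oo(a)$ has $\pi^\perp$ type.
Then some $\pi$-torus of $G$ contains $a$.
\end{thmthree}

The proof in \cite{BC}, the only one known to us, draws on a large body of work.
It uses Cherlin's theorem on decent tori \cite{Ch}, a generic covering theorem
for cosets, the results of Borovik, Burdges and Cherlin on $p$-elements
\cite{BBC}, and Burdges' theory of unipotence in characteristic zero. Above all
it uses the Even Type Theorem, whose proof is the subject of the book
\cite{ABC}. That theorem enters twice: through the odd primes in \cite{BBC}, and
through a lemma of Alt{\i}nel which passes from one prime to several.

We assume none of these results. We prove instead the two statements below,
working in a saturated model. As usual $d(x)$ is the smallest definable subgroup
containing $x$, and \emph{without tori} means without nontrivial tori.

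The first statement is essentially contained in \cite{Ch} and
\cite[Theorem 1]{BC}. We obtain it from a rank computation with a single type,
and the same computation replaces the covering theorem for cosets.

\begin{thmone}
Let $T$ be a torus of the connected group $G$, and let $x\in G$ be generic over
$T$. Then $T'\le d(x)\le C\oo(T')$ for some conjugate $T'$ of $T$.
\end{thmone}

The second statement is all that we need in place of the Even Type Theorem and
\cite{BBC}.

\begin{thmtwo}
In a connected group without tori, the $2$-elements form a $2$-unipotent
subgroup.
\end{thmtwo}

This too is known, as a consequence of \cite{ABC} and \cite{BBC}, and the simple
case is the subject of \cite{BBC2}. Our proof has two halves. One is a strong
embedding argument of a kind familiar from the even type theory, combined with
Wagner's theorem, and we claim no novelty for it. The other shortens the black
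box argument of \cite[\S\S5--6]{BBC}. We conjugate each involution into a small
model by a definable choice of element. This step appears to be new, and it
removes both the case division of \cite{BBC} and the genericity analysis which
precedes it.

The last section deduces Theorem 3. Two of its ideas come from \cite{BC}: to
study generic elements of the coset $aC\oo(a)$, and to conjugate $a$ to its
inverse, as in Alt{\i}nel's lemma there and already in \cite{BBC}.

Our general references are \cite{BN} and \cite{Po}. The results we quote are
stated as Facts \ref{basic} and \ref{field}.

\section{Generic elements}

We work in a sufficiently saturated and homogeneous group $\MM$ of finite Morley
rank, possibly with additional structure. The proof of Theorem 3 will explain why
this is harmless. Ambient groups are definable in $\MM^{\rm eq}$. Parameter sets
are small, and tacitly include parameters for the ambient group.

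Rank is additive: $\rk(x,y/B)=\rk(x/B,y)+\rk(y/B)$. A connected group has a
unique generic type over $B$, so an automorphism fixing $B$ carries any generic
element to any other. The canonical parameter of $d(x)$ is definable from $x$.

\begin{thmone}
Let $T$ be a torus of the connected group $G$, and let $x\in G$ be generic over
$T$. Then $T'\le d(x)\le C\oo(T')$ for some conjugate $T'$ of $T$.
\end{thmone}

\begin{fact}[{\cite[Chapters 5 and 6]{BN}}]\label{basic}
The following hold for groups of finite Morley rank.
\begin{enumerate}
\item The group $d(x)$ is the direct product of $d\oo(x)$, which is divisible,
and a finite cyclic group. It has finitely many elements of each order, and so
does every torus.
\item A $\pi$-element of a quotient by a definable normal subgroup lifts to a
$\pi$-element.
\item A connected nilpotent group is a central product of a definable divisible
subgroup and $p$-unipotent subgroups for finitely many primes $p$. A connected
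solvable $p$-group of bounded exponent is nilpotent.
\item An infinite nilpotent group has infinite center, and each of its definable
subgroups of infinite index has infinite index in its normalizer.
\item An infinite group has an infinite definable abelian subgroup. An abelian
group with no element of order $p$ is uniquely $p$-divisible.
\end{enumerate}
\end{fact}

In particular tori are countable, so they may be used as parameters. Also
$d(h^n)=d(h)^n$ for every $h$, which has the following consequence.
\begin{equation}\tag{$*$}
\text{If $a^n=[a,h]=1$ and $d(h)$ is $n$-divisible, then }
d(ah)=\langle a\rangle d(h).
\end{equation}
Indeed $d((ah)^n)=d(h^n)=d(h)$, so $d(ah)$ contains $h$, and hence $a$.

The next lemma is our only rank computation. It is a version for types of the
covering criteria in \cite[Lemma 4.1]{BBC} and \cite{Ja}.

\begin{lemma}\label{rank}
Let $G$ be connected, $x\in G$, and $A$ a set of torsion elements of $d(x)$.
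Suppose that $\rk(x/B)\ge\rk C(A)$, where $B\supseteq A$. If $g\in G$ is generic
over $B,x$, then $x^g$ is generic in $G$ over $B$.
\end{lemma}

\begin{proof}
By the descending chain condition we may replace $A$ by a finite tuple with the
same centralizer. The entries of $A^g$ are torsion elements of $d(x^g)$, so they
are algebraic over $x^g$ by Fact \ref{basic}(1). Hence
\[
\rk(x^g/B)=\rk(A^g/B)+\rk(x^g/B,A^g).
\]
The first term on the right is $\rk G-\rk C(A)$. The second is at least
$\rk(x^g/B,g)=\rk(x/B,g)=\rk(x/B)\ge\rk C(A)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $y$ be generic in $C\oo(T)$ over $T$, and put $m=[d(y):d\oo(y)]$. As in
\cite[\S1]{BC}, we translate $y$ by an element $t\in T$. Since $T\le C\oo(T)$,
the element $ty$ is again generic, so $(ty)^m\in d\oo(ty)$. Since $ty$ and $y$
have a common nonzero power, $d\oo(ty)=d\oo(y)$. Thus
$t^m=(ty)^my^{-m}\in d(y)$. As $T$ is divisible, we get
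\[
T\le d(y)\le C\oo(T).
\]
By Lemma \ref{rank} with $A=T$, some conjugate $y^g$ is generic in $G$ over $T$.
Now apply an automorphism which fixes $T$ pointwise and carries $y^g$ to $x$.
\end{proof}

\begin{corollary}\label{quotient}
If a definable normal subgroup $N$ contains every torus of $G$, then $G/N$ is
without tori. In particular, definable sections of a group without tori are
without tori.
\end{corollary}

\begin{proof}
For $x\in G$, the torsion subgroup of $d\oo(x)$ is a torus, so it lies in $N$. By
Fact \ref{basic}(1,2), the group $d(xN)=d(x)N/N$ has finite torsion. If $G/N$ had
a nontrivial torus, Theorem 1 applied to $(G/N)\oo$ would place a conjugate of it
in some $d(xN)$.
\end{proof}

\section{Involutions}

Write $Q(H)$ for the set of $2$-elements of a group $H$, the identity included.

\begin{thmtwo}
If $G$ is connected and without tori, then $Q(G)$ is a $2$-unipotent subgroup.
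\end{thmtwo}

\emph{Throughout this section $G$ is connected and without tori.}

For $x\in G$ the group $d\oo(x)$ is then torsion free. So $d(x)$ is, in a unique
way, the direct product of a finite cyclic $\pi$-group and a definable group with
no nontrivial $\pi$-elements. Let $x_\pi$ be the component of $x$ in the first
factor. It is definable from $x$. By $(*)$, if $a$ is a $\pi$-element commuting
with $h$ and $h_\pi=1$, then $(ah)_\pi=a$.

We note also that, by Fact \ref{basic}(3), a definable abelian subgroup of $G$ of
$\pi^\perp$ type has only finitely many $\pi$-elements. The following lemma is
taken from \cite[\S3]{BBC}.

\begin{lemma}\label{finite}
If $G$ has only finitely many $\pi$-elements, then they are all trivial.
\end{lemma}

\begin{proof}
They are central, as $G$ is connected. Let $z$ be one of them, and let $x$ be
generic over all of them. The type of $x$ determines $x_\pi$, and $zx$ has the
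same type. So $x_\pi=(zx)_\pi=zx_\pi$.
\end{proof}

Next is the usual dihedral dichotomy, with attention to parameters.

\begin{lemma}\label{dihedral}
For involutions $s,t\in G$, one of the following holds.
\begin{enumerate}
\item The group $d(st)$ has no involution, and $s^u=t$ for some
$u\in G\cap\dcl(s,t)$.
\item The group $d(st)$ has a unique involution, which lies in $\dcl(s,t)$ and
commutes with $s$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $s$ and $t$ invert $d(st)$, whose torsion subgroup is cyclic. This gives (2)
if $d(st)$ has an involution. Otherwise let $u$ be the unique square root of $st$
in $d(st)$. Then $s^u=su^2=t$.
\end{proof}

The next two lemmas are the two halves of the proof of Theorem 2.

\begin{lemma}\label{degenerate}
If $G$ contains an involution, then $C\oo(s)$ contains an involution for some
involution $s\in G$.
\end{lemma}

\begin{proof}
Suppose not. Let $\MM_0$ be a small elementary submodel over which $G$ is
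defined. Let $G_0$ be the group of points of $G$ in $\MM_0$, and fix an involution
$i\in G_0$. Say that an involution $t\in G$ \emph{descends} if $t^c\in G_0$ for
some $c\in G\cap\dcl(\MM_0,t)$.

First, if $t$ commutes with an involution $s\in G_0$, then $t$ descends. Indeed,
the finitely many cosets of $C\oo(s)$ in $C(s)$ are defined over $\MM_0$, so
$tC\oo(s)$ contains an involution $t_0\in G_0$. Then $d(tt_0)\le C\oo(s)$ has no
involution, and Lemma \ref{dihedral}(1) applies to $t$ and $t_0$.

It follows that every involution $j$ descends. This is clear if $d(ij)$ has no
involution. Otherwise its involution $k\in\dcl(i,j)$ commutes with $i$, so
$k^c\in G_0$ for some $c\in\dcl(\MM_0,j)$. Now $j^c$ commutes with $k^c$, so $j^c$
descends, and hence so does $j$.

Let $g\in G$ be generic over $\MM_0$ and put $j=i^g$. Choose
$c\in\dcl(\MM_0,j)$ with $j^c\in G_0$. Then $j^c$ and $i$ are conjugate in $G$,
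hence in $G_0$, so we may arrange that $j^c=i$. Thus $gc\in C(i)$.

Some automorphism over $\MM_0$ carries $g$ to $ig$. It fixes $j=i^g=i^{ig}$,
hence $c$, and so it carries $gc$ to $igc$. But it preserves each coset of
$C\oo(i)$ in $C(i)$. Therefore $i\in C\oo(i)$, a contradiction.
\end{proof}

For the second half we need fields. Below, a group is \emph{$A$-minimal} if it is
infinite and has no proper infinite definable $A$-invariant subgroup.

\begin{fact}\label{field}
\
\begin{enumerate}
\item {\rm (Zilber; \cite[Theorem 9.1]{BN}.)} Let a connected abelian group $A$
act definably and nontrivially on an $A$-minimal abelian group $W$. Then there is
a definable field $K$ with $W\cong K^+$, such that $A/C_A(W)$ embeds definably in
$K^\times$.
\item {\rm (Wagner \cite{Wa1,Wa2}; in this form, see \cite[\S2]{AB}.)} If $K$ is
a field of finite Morley rank and positive characteristic, then every connected
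definable subgroup of $K^\times$ is the definable hull of a torus.
\end{enumerate}
\end{fact}

\begin{lemma}\label{even}
Suppose that $Q(C\oo(i))$ and $Q(N\oo(W))$ are $2$-unipotent subgroups for every
involution $i$ and every nontrivial $2$-unipotent subgroup $W$ of $G$. Then a
$2$-unipotent subgroup $U$ of maximal rank is normal in $G$.
\end{lemma}

\begin{proof}
Suppose that $M=N(U)$ is proper. Then $U\ne1$, so the elementary abelian group
$V=\{v\in Z(U):v^2=1\}$ is infinite.

\smallskip\noindent
(1) \emph{A $2$-unipotent subgroup $R$ with $R\cap U$ infinite lies in $U$.}

Take a counterexample with $W=(R\cap U)\oo$ of maximal rank. Then $W<R$, and
$W<U$ by the choice of $U$. By Fact \ref{basic}(4), both $N_R\oo(W)$ and
$N_U\oo(W)$ properly contain $W$. Both lie in the $2$-unipotent group
$Q(N\oo(W))$. That group therefore meets $U$ in larger rank than $R$ does, and so
it lies in $U$. But then $N_R\oo(W)\le(R\cap U)\oo=W$, a contradiction.

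\smallskip\noindent
(2) \emph{An involution $i$ normalizes at most one conjugate of $U$.}

Suppose that $i$ normalizes $U$. The endomorphism $v\mapsto vv^i$ of $V$ has its
kernel and its image in $C_V(i)$, so $C_V(i)$ is infinite. By (1), the infinite
group $Q(C\oo(i))$ lies in $U$. If $i$ normalizes $U^g$ as well, then in the same
way $Q(C\oo(i))\le U^g$, and (1) gives $U^g=U$.

In particular, if $i$ and $i^g$ are involutions of $M$, then $g\in M$. So
$C(i)\le M$ for every involution $i\in M$.

\smallskip\noindent
(3) \emph{The involutions of $U$ are conjugate in $M$.}

Fix an involution $j$ in a conjugate $U^g\ne U$, and let $i\in U$ be any
involution. An involution commuting with $i$ and $j$ would lie in $M\cap M^g$,
contrary to (2). So $i$ is conjugate to $j$ by Lemma \ref{dihedral}. Thus the
involutions of $U$ are conjugate in $G$, and by (2) they are conjugate in $M$.

\smallskip
Hence $M$ is transitive on $V\setminus\{1\}$. It follows that $V$ is connected
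and that $M\oo/C_{M\oo}(V)$ is infinite. Let $A$ be an infinite connected
definable abelian subgroup of this quotient. As $Q(M\oo)=U$ centralizes $V$, the
group $A$ has no involutions, by Fact \ref{basic}(2).

Take a series of definable $A$-invariant subgroups of $V$ with $A$-minimal
factors. A group acting faithfully on $V$ and trivially on all these factors is a
$2$-group. So $A$ acts nontrivially on some factor. By Fact \ref{field}, in
characteristic $2$, a definable quotient of $A$ contains a nontrivial torus. This
contradicts Corollary \ref{quotient}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $G$ be a counterexample of minimal rank. It has no nontrivial normal
$2$-unipotent subgroup $N$. Otherwise $Q(G)$ would be the preimage of the
$2$-unipotent group $Q(G/N)$, and so $2$-unipotent by Fact \ref{basic}(3).

In particular $Z=Q(Z(G))$ is finite. If $Q(G/Z)$ were $2$-unipotent, the
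connected component of its preimage would be normal and $2$-unipotent, hence
trivial. Then $Q(G)$ would be finite, and so trivial by Lemma \ref{finite}. Thus
$G/Z$ is also a minimal counterexample. It has no central involution, since a
preimage of one would be a $2$-element with finitely many conjugates, and would
lie in $Z$. So we may suppose that $G$ has no central involution.

Now all the groups $C\oo(i)$ and $N\oo(W)$ of Lemma \ref{even} are proper, so
that lemma applies by minimality. It shows that $G$ has no nontrivial
$2$-unipotent subgroup at all. Hence $Q(C\oo(s))=1$ for every involution $s$. By
Lemma \ref{degenerate} we get $Q(G)=1$, and $G$ is not a counterexample.
\end{proof}

\section{Torality}

\begin{thmthree}
Suppose that $G$ is a connected group of finite Morley rank, $\pi$ is a set of
primes, and $a\in G$ is a $\pi$-element for which $C\oo(a)$ has $\pi^\perp$ type.
Then some $\pi$-torus of $G$ contains $a$.
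\end{thmthree}

The theorem contains the following results of \cite{BBC}, which are therefore
also independent of the Even Type Theorem.

\begin{corollary}
Let $G$ be a nontrivial connected group of finite Morley rank and $a\in G$. Then
$C(a)$ is infinite. If $a$ is a nontrivial $p$-element, then $C(a)$ contains an
infinite abelian $p$-subgroup.
\end{corollary}

\begin{proof}
If $C(a)$ is finite, then $a$ is nontrivial and of finite order, so it lies in a
nontrivial torus, which is absurd. For the second claim, take either the center
of a nontrivial $p$-unipotent subgroup of $C(a)$ or a $p$-torus containing $a$.
\end{proof}

We prove the theorem first in groups without tori, then in the connected
centralizer of a maximal torus, and then in general.

\begin{lemma}\label{notori}
Let $G$ be connected and without tori. If $b\in G$ is a $\pi$-element and
$C\oo(b)$ has $\pi^\perp$ type, then $b=1$.
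\end{lemma}

\begin{proof}
We use induction on $\rk G$. We claim that any $\pi$-element $a$ with $C\oo(a)$
of $\pi^\perp$ type is central.

Otherwise, by induction, $C\oo(a)$ has no nontrivial $\pi$-elements. Let $h$ be
generic in $C\oo(a)$ over $a$. Then $(ah)_\pi=a$ and $(a^{-1}h)_\pi=a^{-1}$. By
Lemma \ref{rank} with $A=\{a\}$, both $ah$ and $a^{-1}h$ have conjugates which are
generic in $G$ over $a$. These conjugates have the same type over $a$, so their
$\pi$-parts lie in the same conjugacy class. That is, $a^g=a^{-1}$ for some
$g\in G$.

By Theorem 2 we may form $\bar G=G/Q(G)$, which has no involutions. So
$\bar g\in d(\bar g^2)\le C(\bar a)$, whence $\bar a^2=1$ and $\bar a=1$. Thus $a$
is a nontrivial element of $Q(G)$. But then $2\in\pi$, and $Z\oo(Q(G))$ is a
nontrivial $2$-unipotent subgroup of $C\oo(a)$. This proves the claim.

So $b$ is central and $G=C\oo(b)$ has $\pi^\perp$ type. The claim now applies to
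every $\pi$-element of $G$. These all lie in $Z(G)$, so they are finite in number,
and Lemma \ref{finite} gives $b=1$.
\end{proof}

\begin{lemma}\label{central}
Let $T$ be a maximal torus of $G$. If $a\in C\oo(T)$ is a $\pi$-element and
$C\oo(a)$ has $\pi^\perp$ type, then $a\in T$.
\end{lemma}

\begin{proof}
Put $K=C\oo(T)$ and $D=d(T)$. Then $D$ is divisible and central in $K$. By
maximality, $T$ contains every torus of $K$, and $T$ is the torsion subgroup of
$D$. So $\bar K=K/D$ is without tori, by Corollary \ref{quotient}. By Lemma
\ref{notori}, it suffices to show that $C\oo_{\bar K}(\bar a)$ has $\pi^\perp$
type.

Let $\bar P$ be a $p$-unipotent subgroup of $C_{\bar K}(\bar a)$, with $p\in\pi$.
Its preimage $P$ is connected and nilpotent. The map $x\mapsto[a,x]$ is a
homomorphism from $P$ to $D$. If $a^n=1$ then $[a,x]^n=[a^n,x]=1$, so the image is
finite, and hence trivial. Thus $P\le C\oo(a)$, and $P$ has no nontrivial
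$p$-unipotent subgroup. By Fact \ref{basic}(3), $P$ is then $p$-divisible. As
$\bar P$ is a $p$-group of bounded exponent, $\bar P=1$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $n$ be the order of $a$. We may suppose that $\pi$ is the set of prime
divisors of $n$.

We may also pass to a saturated elementary extension. A group has $\pi^\perp$
type if and only if it has no infinite definable elementary abelian $p$-subgroup
with $p\in\pi$. This is preserved in elementary extensions, since the finite sets
in a definable family have bounded size. Conversely, if $a$ lies in a torus of
the extension, then it lies in a definable $n$-divisible abelian subgroup there,
and hence in such a subgroup of the original group. The $\pi$-elements of that
subgroup form a $\pi$-torus.

Put $H=C\oo(a)$. Choose maximal tori $T$ of $H$ and $S$ of $G$, and let $h$ be
generic in $H$ over $B=\{a\}\cup T\cup S$. By Theorem 1, there is a conjugate $T'$
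of $T$ in $H$ with
\[
T'\le d(h)\le C_H\oo(T').
\]
By Lemma \ref{central}, applied in $H$, every $\pi$-element of $d(h)$ lies in
$T'$, and therefore in $d\oo(h)$. So $d(h)$ is $n$-divisible, and $(*)$ gives
$a\in d(ah)$.

As $\rk(ah/B)=\rk C(a)$, Lemma \ref{rank} shows that some conjugate $x=(ah)^g$ is
generic in $G$ over $B$. By Theorem 1, there is a conjugate $S'$ of $S$ with
\[
a^g\in d(x)\le C\oo(S').
\]
Lemma \ref{central} now gives $a^g\in S'$. So $a$ lies in a torus, and hence in
the $\pi$-component of that torus.
\end{proof}

\begin{thebibliography}{BBC2}
\small

\bibitem[AB]{AB}
T.~Alt{\i}nel and J.~Burdges, On analogies between algebraic groups and groups of
finite Morley rank, \emph{J. London Math. Soc.} (2) 78 (2008); arXiv:0904.3032.

\bibitem[ABC]{ABC}
T.~Alt{\i}nel, A.~Borovik and G.~Cherlin, \emph{Simple Groups of Finite Morley
Rank}, Mathematical Surveys and Monographs 145, Amer. Math. Soc., 2008.

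\bibitem[BBC]{BBC}
A.~Borovik, J.~Burdges and G.~Cherlin, Involutions in groups of finite Morley
rank of degenerate type, \emph{Selecta Math.} 13 (2007), 1--22; arXiv:0711.4166.

\bibitem[BBC2]{BBC2}
A.~Borovik, J.~Burdges and G.~Cherlin, Simple groups of finite Morley rank of
unipotent type, in \emph{Algebra, Logic, Set Theory}, College Publications, 2007.

\bibitem[BN]{BN}
A.~Borovik and A.~Nesin, \emph{Groups of Finite Morley Rank}, Oxford Logic Guides
26, Oxford University Press, 1994.

\bibitem[BC]{BC}
J.~Burdges and G.~Cherlin, Semisimple torsion in groups of finite Morley rank,
\emph{J. Math. Log.} 9 (2009), 183--200. Our references are to the version
arXiv:0801.3953.

\bibitem[Ch]{Ch}
G.~Cherlin, Good tori in groups of finite Morley rank, \emph{J. Group Theory} 8
(2005), 613--621.

\bibitem[Ja]{Ja}
E.~Jaligot, Generix never gives up, \emph{J. Symbolic Logic} 71 (2006), 599--610.

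\bibitem[Po]{Po}
B.~Poizat, \emph{Stable Groups}, Mathematical Surveys and Monographs 87, Amer.
Math. Soc., 2001.

\bibitem[Wa1]{Wa1}
F.~Wagner, Fields of finite Morley rank, \emph{J. Symbolic Logic} 66 (2001),
703--706.

\bibitem[Wa2]{Wa2}
F.~Wagner, Bad fields in positive characteristic, \emph{Bull. London Math. Soc.}
35 (2003), 499--502.

\end{thebibliography}

\end{document}
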